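# The homology of the Alexander quandles $\mathbb F_q[T]/(T-\omega)$ beyond degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki determined the third cohomology of the Alexander quandles on finite fields. We determine the cohomology in all degrees, by an explicit rational generating function, for a class that includes every primitive $\omega$ and every $\omega\in\mathbb F_p$ for arbitrary $q$, and every $\omega$ when $q=p^2$. For odd $p$ we also obtain the integral homology. For arbitrary $q$ and $\omega$ we determine the cohomology up to degree 6 (degree 4 if $p=3$).

## 1. Introduction

Let $q=p^h$ and $\omega\in\mathbb F_q\setminus\{0,1\}$. Let $X=\mathbb F_q$ with $x*y=\omega x+(1-\omega)y$. Write $H^j(X)$ for quandle cohomology with coefficients in a field of characteristic $p$; its dimension does not depend on the field. Write $H_j(X;\mathbb Z)$ for integral quandle homology, with $H_0=H_1=\mathbb Z$.

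### Previous results

- Mochizuki determined $H^2(X)$ in [Mo1] and $H^3(X)$ in [Mo2]. See [No2, Appendix A] for the corrected list of 3-cocycles.
- Abe [Ab] determined the fourth cohomology when the second vanishes.
- For $q=p$, Nosaka [No1] determined the integral homology in all degrees. Clauwens [Cl] also treated $q=p$, $\omega=-1$.
- Nosaka [No3] recently expressed the homology of finite connected quandles, at primes not dividing the order of a point stabilizer, through the homology of a loop space. He evaluated it for several families, including the regular cyclic Alexander quandles and the case $q=4$.

To my knowledge, $q=p$ and $q=4$ are the only cases of Mochizuki's family previously computed in all degrees.

### New results

Let $e$ be the multiplicative order of $\omega$, and put
$$d=[\mathbb F_p(\omega):\mathbb F_p],\qquad m=h/d,\qquad n=(p^d-1)/e .$$
Thus $n$ is the index of $\langle\omega\rangle$ in $\mathbb F_p(\omega)^\times$. Consider the monoid
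$$\Sigma=\Big\{\lambda=(\lambda_0,\dots,\lambda_{d-1})\in\mathbb N^d:\ \sum\lambda_ip^i\equiv0\pmod e\Big\}.$$
An *atom* is a nonzero element that is not a sum of two nonzero elements. Let $\ell(\lambda)$ be the largest number of atoms with sum $\lambda$, and let $|\lambda|=\sum\lambda_i$. Since $\omega\neq1$, we have $|\lambda|\ge2\ell(\lambda)$.

Define polynomials $A_j(t)$ by
$$\sum_{j\ge0}A_j(t)z^j=\Big(\frac{1+tz}{1-t^2z}\Big)^m\quad(p\text{ odd}),\qquad \sum_{j\ge0}A_j(t)z^j=\frac1{(1-tz)^m}\quad(p=2),$$
and power series
$$\Phi(t)=\sum_{\lambda\in\Sigma}(-t)^{-\ell(\lambda)}\prod_{i=0}^{d-1}A_{\lambda_i}(t),\qquad F(t)=\frac{\Phi(t)}{(1+t)\Phi(t)-t}=\sum_{j\ge0}f_jt^j .$$
Both are rational functions (§4), and $f_0=1$, $f_1=0$.

**Theorem 1.** *Suppose that $n$ divides $p^2-1$. If $p$ is odd, suppose also that $n\notin\{p-1,\ p^2-1\}$. Then*
$$\sum_{j\ge0}\dim H^j(X)\,t^j=(1+t)F(t).$$
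*If $p$ is odd, then $H_j(X;\mathbb Z)\cong(\mathbb Z/p)^{f_j}$ for all $j\geq2$.*

For every $q$, this covers all primitive $\omega$ and all $\omega\in\mathbb F_p$. It also covers all $\omega\in\mathbb F_{p^2}$ except those of order $p+1$ with $p$ odd. The next theorem completes the case $q=p^2$.

**Theorem 2.** *Let $p$ be odd, $q=p^2$ and $e=p+1$. Both conclusions of Theorem 1 hold when $\Phi$ is replaced by*
$$\frac{1-2t+2t^{2p-1}-t^{2p}}{(1-t+t^2)(1-t^{2p})}.$$

**Theorem 3.** *Let $q$ and $\omega$ be arbitrary.*

1. *If $p\ne3,5$, then $\dim H^j(X)=f_j+f_{j-1}$ for $1\le j\le6$.*
2. *If $p\in\{3,5\}$, this formula holds for $1\le j\le p$, and $\dim H^{p+1}(X)=f_{p+1}+f_p-\varepsilon$. Here $\varepsilon=h\binom mp$ if $e>p$ and $-1$ is a power of $p$ modulo $e$. Otherwise $\varepsilon=0$.*
3. *The range in (1) is sharp: the formula fails at $j=7$ for some $q,\omega$ with $p\geq 7$.*

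### Examples

If $n\mid p-1$, then §5 shows that $\ell(\lambda)=\frac1e\min_i\sum_{s=0}^{d-1}p^s\lambda_{i+s}$, with indices modulo $d$. Summing the series gives
$$\Phi=\frac{\sum_j\binom h{2j}(-t)^j(1-t)^{h-2j}}{(1-t+t^2)^h}\quad(\omega=-1),\qquad \Phi=\frac{1-2t^3-3t^4-3t^5-2t^6+t^9}{(1+t^2)(1+t^3)(1+t^6)}\quad(q=8).$$

Next let $q=p^2$ be odd and $\omega\notin\mathbb F_p$. Let $g_0,\dots,g_r$ be the atoms of $\Sigma$ in angular order. Put $\kappa=1+t^{-1}$ and $Y_s=-t^{2|g_s|-1}/(1+t^{2|g_s|-1})$. The cone decomposition in §5.1 gives
$$\Phi=1+\kappa(Y_0+Y_r)+\kappa^2\Big(\sum_{0<s<r}Y_s+\sum_{0\le s<r}Y_sY_{s+1}\Big).$$

For $q=9$, the groups $H_j(X;\mathbb Z)$ are elementary abelian of the following ranks.

| | $j=2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|
| $e=2$ | 1 | 5 | 13 | 42 | 134 |
| $e=4$ | 1 | 3 | 7 | 18 | 44 |
| $e=8$ | 0 | 0 | 0 | 0 | 1 |

We determine the groups but do not list polynomial cocycles. For $p=2$ we treat only field coefficients.

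Section 2 is a direct algebraic version of the loop space reduction of [No3], included to make the paper self-contained. The new work is the evaluation of the resulting bar construction. Our filtrations by words follow Priddy [Pr] and Anick [An]. For bar constructions and homotopy transfer see [LV].

## 2. Reduction to a bar construction

Let $k=\mathbb F_q$ and let $\mathcal O$ be its ring of Witt vectors. A subscript $k$ denotes reduction modulo $p$, and $\beta$ denotes the Bockstein. We call $\beta$ *exact* on a space if its kernel equals its image there.

Let $I$ be the module of functions $\mathbb F_q\to\mathcal O$ vanishing at $0$. Put
$$(\theta f)(U)=f(\omega U),\qquad \bar\Delta f(U,V)=f(U+V)-f(U)-f(V).$$
The operator $\theta$ is diagonalizable with $e$-th roots of unity $\zeta$ as eigenvalues, and $\zeta-1$ is a unit when $\zeta\ne1$.

The tensor algebra $\mathcal A=T(I)$, with differential $\delta_0=\sum_i(-1)^i\bar\Delta_i$, is the normalized cochain algebra of the additive group $\mathbb F_q$. Let $\theta$ act on all tensor factors, and put $\mathcal G=\mathcal A^\theta$. Let $B\mathcal G$ be its bar construction, in which $[x_1|\cdots|x_r]$ has degree $\sum(|x_s|-1)$. Let $B^+\mathcal G$ be the part with $r\geq1$. Put
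$$P(t)=\sum_j\dim H^j(B\mathcal G_k)\,t^j .$$
Section 3 shows that these dimensions are finite and that $P(0)=1$.

The space $I_k$ has basis $U^a$, $0<a<q$. Give $U^a$ the *digit degree* $(a_0,\dots,a_{h-1})$, where $a=\sum a_\alpha p^\alpha$ in base $p$. Each $U^{p^\alpha}$ is additive, so $\delta_0$ preserves digit degree. Each digit degree of $B\mathcal G_k$ is finite-dimensional.

**Proposition 4.** *We have*
$$\sum_j\dim H^j(X)\,t^j=\frac{1+t}{1+t-tP(t)}.$$
*If $\beta$ is exact on $H^*(B^+\mathcal G_k)$, then for $j\geq2$ the group $H_j(X;\mathbb Z)$ is an elementary abelian $p$-group. Its rank is the coefficient of $t^j$ in $1/(1+t-tP)$.*

*Proof.* Use Mochizuki's coordinates on $X^j$, namely $U_i=x_i-x_{i+1}$ for $i<j$ and $U_j=x_j$. The quandle $j$-cochains become $I^{\otimes j}\oplus(I^{\otimes(j-1)}\otimes1)$, with
$$\delta f=\sum_{i=1}^j(-1)^i(\theta_{\le i}-1)\,f(U_1,\dots,U_i+U_{i+1},\dots,U_{j+1}).$$
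Here $\theta_{\le i}$ multiplies $U_1,\dots,U_i$ by $\omega$. Put $\partial=\sum_i(-1)^i(\theta_{\le i}-1)\bar\Delta_i$. For $f\in I^{\otimes j}$ the remaining terms telescope, giving
$$\delta f=\partial f+(-1)^j(\theta-1)f\otimes1,\qquad \delta(f\otimes1)=\partial f\otimes1 .$$
The eigenspaces with $\zeta\neq1$ are therefore contractible. The invariant part is the sum of $(\mathcal G,\partial)$ and a copy of it shifted up by one degree.

Choose an eigenbasis of $I$. Call a nonempty invariant word in this basis *prime* if no proper nonempty prefix is invariant. Let $N$ be the span of the prime words, so that $\mathcal G=T(N)$ as an algebra.

On $\mathcal G$ the operator $\partial$ is a derivation. It preserves $N$, because a term with a new invariant prefix has coefficient zero. Hence
$$H^*(\mathcal G_k,\partial)=T\big(H^*(N_k,\partial)\big).$$
Multiply each prime word by the unit $\prod(\zeta-1)$, where $\zeta$ runs over the eigenvalues of its proper nonempty prefixes. This identifies the complex of indecomposables of $(\mathcal G,\delta_0)$ with $(N,\partial)$.

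Projection onto indecomposable bars of length one is thus a chain map $B^+\mathcal G\to N[1]$. If internal differentials are omitted, it is a quasi-isomorphism, because $\mathcal G$ is a free algebra. Modulo $p$, the filtration by internal degree is finite in each digit degree. So the map is a quasi-isomorphism modulo $p$. Thus $H^*(N_k)$ has Poincaré series $t(P-1)$, which proves the formula.

These maps are defined over $\mathcal O$, so they respect $\beta$. Under the exactness hypothesis, the Künneth formula shows that the Bockstein homology of $H^*(X)$ has series $1+t$. So for $j\ge2$ the group $H_j(X;\mathbb Z)$ has no summand $\mathbb Z$ or $\mathbb Z/p^s$ with $s\ge2$. It has no torsion prime to $p$, since it is annihilated by $|X|$ [No1, Corollary 6.2]. Universal coefficients give the ranks. ∎

## 3. A small model

The coalgebra $k\oplus I_k$ is the tensor product of the coalgebras $C_\alpha=\langle U^{ap^\alpha}:0\le a<p\rangle$, each dual to $k[x]/(x^p)$. The algebra $\mathcal A_k$ is its cobar construction. The dual of the shuffle map is a digit-graded multiplicative quasi-isomorphism $\mathcal A_k\to\bigotimes_\alpha\Omega C_\alpha$. Read $\alpha$ modulo $h$, and put $H=H^*(\mathcal A_k)$.

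For $p=2$, we have $\Omega C_\alpha=k[u_\alpha]$ with $|u_\alpha|=1$ and zero differential. So $H=k[u_0,\dots,u_{h-1}]$ is a model with no higher operations.

For odd $p$, the algebra $\Omega C_\alpha$ has the minimal $A_\infty$-model
$$H_\alpha=\Lambda(u_\alpha)\otimes k[v_{\alpha+1}],\qquad |u_\alpha|=1,\quad |v_{\alpha+1}|=2 .$$
The digit degrees of $u_\alpha$ and $v_{\alpha+1}$ are $1$ and $p$ times the $\alpha$-th unit vector. The only nonzero higher operation on monomials is
$$\mu_p(uv^{a_1},\dots,uv^{a_p})=v^{1+a_1+\dots+a_p};$$
see [LPWZ]. Call the formal substitution $u_\alpha^p\mapsto v_{\alpha+1}$ a *carry*.

**Lemma 5.** *Let $p$ be odd, and let $(H,\mu_r)$ be a digit-graded minimal model of $\mathcal A_k$.*

1. *For monomials $x_s$, a nonzero value $\mu_r(x_1,\dots,x_r)$ is a multiple of a monomial obtained from the formal product $x_1\cdots x_r$ by $j\geq0$ carries, where $r=2+j(p-2)$.*
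2. *The operation $\mu_p$ is the sum over $\alpha$ of the operation $\mu_p$ of $H_\alpha$ tensored with the ordinary product in the other factors.*
3. *The class $\beta u_\alpha$ is a nonzero multiple of $v_\alpha$, and $\beta v_\alpha=0$.*

*Proof.* (1) A monomial is determined by its digit degree, which $\mu_r$ preserves. Each carry lowers cohomological degree by $p-2$, and $\mu_r$ has degree $2-r$.

(2) Fewer than $p$ inputs allow no carry. So the components of arity $2,\dots,p-1$ of an $A_\infty$-isomorphism between two such models vanish, and $\mu_p$ does not depend on the model.

Now induct on the number of tensor factors. Replace $\Omega C_\alpha\otimes\mathcal C$ by $H_\alpha\otimes\mathcal C$, whose operations are those of $H_\alpha$ tensored with iterated products in the dg algebra $\mathcal C$. Transfer along a contraction of $\mathcal C$ onto its cohomology. In arity $p$ only the corolla and the binary trees contribute. The corolla gives the term for $\alpha$. The binary trees give the product of $H_\alpha$ tensored with $\mu_p$ of $H^*(\mathcal C)$.

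(3) Lift $U^{p^{\alpha+1}}$ by Teichmüller representatives. Its Bockstein is then represented by
$$-\tfrac1p\big((a+b)^p-a^p-b^p\big),\qquad a=U_1^{p^\alpha},\quad b=U_2^{p^\alpha}.$$
This is a nonzero cocycle in the digit degree of $v_{\alpha+1}$, where there are no 1-cochains. ∎

The variables $u_\alpha$ and $v_\alpha$ have $\theta$-eigenvalue $\omega^{p^\alpha}$. Give them the *colour* $\alpha\bmod d$. The *type* $\lambda\in\mathbb N^d$ of a monomial counts its variables of each colour. The monomials of type $\lambda$ have Poincaré polynomial $\prod_iA_{\lambda_i}(t)$.

The algebra $R=H^\theta$ is spanned by the monomials with type in $\Sigma$. Invariance depends only on digit degree, so $R$ is a minimal model of $\mathcal G_k$. Hence $P$ is the Poincaré series of the cohomology of its bar complex
$$\mathcal B=\bigoplus_{r\geq0}(R^{>0}[1])^{\otimes r},\qquad b=b_2+b_p+b_{2p-2}+\cdots .$$
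Here $b_r$ comes from $\mu_r$, and $b=b_2$ if $p=2$. Since $R^1=0$, the complex is finite-dimensional in each degree.

The filtration by length gives a spectral sequence with $E_2=\operatorname{Tor}^R:=H(\mathcal B,b_2)$. For odd $p$ we have $E_2=E_{p-1}$ and $E_p=H(\operatorname{Tor}^R,b_p)$.

This is also the length spectral sequence of $B\mathcal G_k$. That complex is filtered quasi-isomorphic to the cone of $p$ on $B\mathcal G$, where $\beta$ is a filtered chain map. So $\beta$ acts on the spectral sequence, and it acts on $E_1$ by the Leibniz rule.

For odd $p$, the complex $(H,\beta)$ is a Koszul complex, and $\beta$ preserves types. Thus $\beta$ is exact on the span of the bars with any prescribed nonempty sequence of nonzero types. We will pass exactness to cohomology using two standard facts.

- **(E1)** If $\beta$ preserves a degreewise finite filtration and is exact on the associated graded space, then it is exact.
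- **(E2)** Suppose $\beta$ acts on a bounded complex and is exact on each term. If the complex has cohomology in only one position, then $\beta$ is exact on that cohomology. This follows by comparing the two spectral sequences of the double complex.

## 4. Standard factorizations

For a monomial $x\in R$, let $\ell(x)$ be the value of $\ell$ on its type. The function $\ell$ is superadditive. Let $S$ be the associated graded algebra. It has the same basis as $R$, and a product $xy$ is kept if $\ell(xy)=\ell(x)+\ell(y)$ and is set to zero otherwise.

The algebra $S$ is graded-commutative. It is generated by the finitely many *atomic* monomials, those with $\ell=1$. The series $\Phi=\sum_x(-t)^{-\ell(x)}t^{|x|}$ is a specialization of its bigraded Hilbert series, so it is rational.

Let $b^0$ be the bar differential of $S$, and put $\operatorname{Tor}^S=H(\mathcal B,b^0)$. For a bar $[x_1|\cdots|x_r]$ put
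$$J=\sum|x_s|,\qquad L=\sum\ell(x_s).$$
Its degree is $J-r$, and we call $L-r\ge 0$ its *excess*. The differential $b^0$ preserves $J$ and $L$ and raises excess by one. Summing $(-1)^{L-r}t^{J-L}$ over all bars gives $\sum_r(1-\Phi)^r$. Taking Euler characteristics, we obtain
$$\frac1\Phi=\sum(-1)^{\text{excess}}\;t^{\,\text{degree}-\text{excess}},\tag{1}$$
where the sum runs over a homogeneous basis of $\operatorname{Tor}^S$.

**Lemma 6.** *The space $\operatorname{Tor}^R$ is the cohomology of a differential on $\operatorname{Tor}^S$ that strictly raises excess. The same holds for $H(\mathcal B,b)$ if every term of $b$ strictly raises excess.*

*Proof.* Let $b'$ be $b_2-b^0$ or $b-b^0$ respectively. Let $\nu$ count the variables $v_\alpha$ in a bar. Then $b^0$ preserves $(\nu,L)$, while $b'$ raises it lexicographically.

Choose a homogeneous contraction $(\iota,\pi,K)$ of $(\mathcal B,b^0)$ onto its cohomology. The homological perturbation lemma gives the differential $\sum_{s\ge0}\pm\pi b'(Kb')^s\iota$, a finite sum in each degree. Each $K$ lowers excess by one, and each $b'$ raises it by at least one. ∎

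Call a total order on finite multisets of atoms *admissible* if it is preserved by adding a common multiset and longer multisets come first. Ties can always be broken lexicographically: order the atoms and compare sorted lists.

The *standard factorization* of an element is its first factorization into atoms. A multiset is *standard* if it is the standard factorization of its sum. It is *pairwise standard* if all its two-element submultisets are standard. Submultisets of standard multisets are standard.

**Lemma 7.** *Fix an admissible order for $\Sigma$ and integers $J,L$. Suppose that every pairwise standard multiset of at most $L$ atoms $g$ with $\sum(|g|-2)\le J-2L$ is standard. Then the part of $\operatorname{Tor}^S$ in bidegree $(J,L)$ has excess zero.*

*Proof.* Order the variables. Order the atomic monomials by type and then lexicographically, so that replacing a variable by a smaller one of the same colour gives a smaller monomial. Order multisets of atomic monomials by their multisets of types, and then lexicographically. Each nonzero monomial $x\in R$ now has a standard factorization $\operatorname{st}(x)$, up to sign, and its types form a standard multiset.

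Let $x_1\le\dots\le x_s$ be pairwise standard. In particular, all products of pairs are nonzero, so the whole product is nonzero. The types are pairwise standard. For $i<j$, every variable of $x_i$ is at most every variable of the same colour in $x_j$, since otherwise an exchange would give an earlier pair. So the multiset is determined by its product and its types. If the types form a standard multiset, it must therefore equal $\operatorname{st}(x_1\cdots x_s)$.

Let $S'$ be the free graded-commutative algebra on the atomic monomials (the polynomial algebra if $p=2$), modulo all quadratic monomials that are not standard pairs. Its basis consists of the pairwise standard multisets. By the hypothesis, those that occur in bars of bidegree $(J,L)$ are standard.

Filter the bar complex of $S$ in this bidegree by the multiset $\operatorname{st}(x_1)\cup\dots\cup\operatorname{st}(x_r)$. The associated graded complex is then the bar complex of $S'$ in the same bidegree.

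It remains to recall that $S'$ is Koszul [Fr]. Indeed, let $\mathfrak a$ be an ideal generated by some of the generators, and let $x$ be another generator. Then $(\mathfrak a:x)$ is again generated by generators. Use the sequences
$$0\to S'/(\mathfrak a:x)(-1)\to S'/\mathfrak a\to S'/(\mathfrak a,x)\to0$$
and induct on homological degree and on the number of generators of $\mathfrak a$. This shows that every $S'/\mathfrak a$ has a linear resolution. ∎

## 5. Proof of Theorem 1

Assume $n\mid p^2-1$. With indices modulo $d$, put
$$c_i=\frac1e\sum_{s=0}^{d-1}p^s\lambda_{i+1+s},\qquad\text{so that}\qquad pc_i-c_{i-1}=n\lambda_i .$$
In these coordinates
$$\Sigma=\{c\in\mathbb N^{\mathbb Z/d}:\ pc_i-c_{i-1}\in n\mathbb N\text{ for all }i\}.$$
A nonzero element has all coordinates positive. A carry of a variable of colour $i$ lowers $c_i$ by $n$ and fixes the other coordinates. Inequalities between vectors below are coordinatewise in $c$.

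Let $d_0=1$ if $n\mid p-1$, and $d_0=2$ otherwise. Then $d_0\mid d$, and $c_i\bmod n$ depends only on $i\bmod d_0$. Let $\Sigma_0\subset\Sigma$ consist of the $d_0$-periodic elements, regarded as vectors with $d_0$ coordinates. Let $\ell_0$ be its maximal factorization length.

### 5.1 The periodic submonoid

**Lemma 8.** *The monoid $\Sigma_0$ has an admissible order for which every pairwise standard multiset is standard and contains at most two distinct atoms. Moreover, $\ell_0$ is a minimum of linear forms $\phi$ with nonnegative coefficients in $c$. If $p$ is odd and $n\notin\{p-1,p^2-1\}$, these coefficients are at most $(p-2)/n$.*

*Proof.* If $d_0=1$, then $\Sigma_0=\mathbb N$ and $\ell_0(c)=c$, and all claims are immediate.

Let $d_0=2$ and $e_0=(p^2-1)/n$. In the coordinates $x=(pc_0-c_1)/n$ and $y=(pc_1-c_0)/n$,
$$\Sigma_0=\{(x,y)\in\mathbb N^2:\ e_0\mid x+py\}.$$
Its atoms $g_0,\dots,g_r$, in angular order, are the lattice points on the bounded edges of the convex hull of $\Sigma_0\setminus0$. Consecutive atoms form a basis of the lattice [Od, §1.6].

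Let $\phi_s$ be the linear form equal to $1$ on $g_s$ and $g_{s+1}$. It is integral on the lattice and at least $1$ on $\Sigma_0\setminus0$. Hence $\ell_0=\phi_s$ on $\mathbb Ng_s+\mathbb Ng_{s+1}$, and $\ell_0=\min_s\phi_s$.

A longest factorization of an element of this cone uses only atoms on the line $\phi_s=1$. These atoms are equally spaced, so the sum of their indices is fixed. Among multisets of equal length, put first those with the smaller sum of squared indices. A multiset is then standard exactly when its indices differ by at most one. This proves the first claim.

Let $\phi=\phi_s$. Raising $c_0$ by $n$ adds $(p,-1)$ to $(x,y)$. One of $g_s,g_{s+1}$ has $y\geq1$, and adding $(p,-1)$ to it gives a nonzero element of $\Sigma_0$. Thus $\phi(p,-1)\ge0$.

Suppose that $p$ is odd and that the integer $\phi(p,-1)$ is at least $p-1$. Since $\phi(0,1)>0$, we get $\phi(1,0)>1/2$. The two atoms are therefore $(0,e_0)$ and $(1,y)$ for some $y$, and
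$$\phi(p,-1)=p-\frac{py+1}{e_0}.$$
The fraction is a positive integer, so $e_0=py+1$. As $e_0\mid p^2-1$, it follows that $py+1$ divides $p+y$. Hence $y\in\{0,1\}$, so $n\in\{p^2-1,p-1\}$. The coordinate $c_1$ is symmetric. ∎

### 5.2 Lifting factorizations

For $c\in\Sigma$ put $\bar c_i=\min\{c_j:j\equiv i\bmod d_0\}$. Then $\bar c\in\Sigma_0$ and $\overline{c+c'}\ge\bar c+\overline{c'}$.

For nonzero $f,c'\in\Sigma$, write $f\triangleleft c'$ if, for every $i$,
$$f_{i-1}=\bar f_{i-1}\quad\text{or}\quad c'_{i-1}=pc'_i .$$
In that case put $c=f+c'$ and $a=\bar f$. Then
$$c'_{i-1}=\min(c_{i-1}-a_{i-1},\,pc'_i),\qquad\text{and hence}\qquad c'_i=\min_{s\ge0}p^s(c_{i+s}-a_{i+s}).\tag{2}$$
The second formula follows by iteration, since $c'$ is positive. In particular, $f$ is determined by $c$ and $\bar f$.

**Lemma 9.** *Let $c\in\Sigma$ and $\bar c=a+a'$ with $a,a'\in\Sigma_0\setminus0$. Then $c=f+c'$ in $\Sigma$ with $\bar f=a$, $\overline{c'}=a'$ and $f\triangleleft c'$. Moreover, $f\le g$ whenever $g\ge a$ and $c-g\in\Sigma$.*

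*Proof.* Define $c'$ by the second formula in (2), and put $f=c-c'$. The first formula in (2) then holds.

We have $c-a\ge a'$ and $p^sa'_{i+s}\ge a'_i$, and in each inequality the two sides are congruent modulo $n$. Hence $a'\le c'\le c-a$ and $c'\equiv a'\pmod n$. It follows that $c'\in\Sigma$, $\overline{c'}=a'$ and $\bar f=a$.

For each $i$, either $f_{i-1}=a_{i-1}\le pa_i\le pf_i$, or $f_{i-1}=c_{i-1}-pc'_i\le pf_i$. So $f\in\Sigma$ and $f\triangleleft c'$.

Finally, for $g$ as stated and every $s$,
$$(c-g)_i\le p^s(c-g)_{i+s}\le p^s(c-a)_{i+s}.$$
Thus $c-g\le c'$. ∎

**Proposition 10.** *We have $\ell(c)=\ell_0(\bar c)$. There is an admissible order for $\Sigma$ in which every pairwise standard multiset is standard.*

*Proof.* Lemma 9 and induction give $\ell(c)\ge\ell_0(\bar c)$. Conversely, suppose $c$ is a sum of $r$ nonzero elements $g^s$. Each form $\phi$ of Lemma 8 satisfies $\phi(\bar c)\ge\sum\phi(\overline{g^s})\ge r$. This proves the equality. In particular, $g$ is an atom exactly when $\bar g$ is an atom of $\Sigma_0$.

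Order the atoms $g$ first by $\bar g$, in any fixed order, and then by a total order refining the coordinatewise order. Order multisets by the following successive criteria:

1. greater length;
2. greater sum of the coordinates of all the $\bar g$;
3. the order of Lemma 8 on the multiset of the $\bar g$;
4. lexicographic order.

Let $\{g,g'\}$ be a standard pair, with $g$ listed first. Lift the standard factorization of $\overline{g+g'}$ by Lemma 9, taking its first atom as $a$. The lifted pair is optimal for criteria 1–3. It is optimal for criterion 4 by the last assertion of that lemma. So it equals $\{g,g'\}$, and therefore
$$\overline{g+g'}=\bar g+\overline{g'},\qquad\{\bar g,\overline{g'}\}\text{ is standard},\qquad g\triangleleft g'.\tag{3}$$
The same assertion gives $g\le g'$ when $\bar g=\overline{g'}$.

Now let $g^1,\dots,g^r$ be pairwise standard and listed in order, with sum $c$ and $r\ge2$. By (3) and Lemma 8, the $\overline{g^s}$ form a standard multiset with at most two distinct values. So the $g^s$ fall into at most two groups, each increasing coordinatewise.

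Apply the first equality in (3) to the last members of the two groups. In each residue class modulo $d_0$, it gives an index at which both attain their minimum over that class. If there is one group, choose such an index for its last member. At these indices $j$ we have $g^s_j=\overline{g^s}_j$ for all $s$. Hence $\bar c=\sum_s\overline{g^s}$.

Thus the $\overline{g^s}$ form the standard factorization of $\bar c$, and $c$ determines $\overline{g^1}$. Also $g^1\triangleleft g^2+\dots+g^r$ by (3). So (2) determines $g^1$.

By induction, $c$ has at most one pairwise standard factorization. Its standard factorization is one such, which proves the claim. ∎

### 5.3 Conclusion

By Lemma 7 and Proposition 10, all of $\operatorname{Tor}^S$ has excess zero. By (1), its Poincaré series is $1/\Phi$. For odd $p$, apply (E2) for each $L>0$. This shows that $\beta$ is exact on the positive-degree part of $\operatorname{Tor}^S$. So far we have used only $n\mid p^2-1$.

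Under the hypotheses of Theorem 1, every term of $b$ raises excess. This is clear for $b_2$. For odd $p$, a term with $j$ carries lowers the sum of the $d_0$ coordinates of $\bar c$ by at most $nj$, and raises none of them. By Lemma 8 and Proposition 10, it lowers $L$ by at most $j(p-2)$. By Lemma 5, it lowers the length by exactly $j(p-2)+1$. So it raises excess.

Lemma 6 now shows that $H(\mathcal B,b)$, $\operatorname{Tor}^R$ and $\operatorname{Tor}^S$ have the same dimensions. Hence $P=1/\Phi$.

It also follows that the length spectral sequence collapses at $E_2$, and that $\operatorname{Tor}^S$ is the associated graded space of $\operatorname{Tor}^R$ for the filtration by $L$. For odd $p$, two applications of (E1) show that $\beta$ is exact on $H^*(B^+\mathcal G_k)$. Proposition 4 gives Theorem 1. ∎

## 6. Proof of Theorem 2

Here $d=2$, $m=1$, $n=p-1$ and $\Sigma=\{\lambda:\lambda_0\equiv\lambda_1\bmod(p+1)\}$. Put $\rho=\min(\lambda_0,\lambda_1)$ and $\sigma=|\lambda_0-\lambda_1|/(p+1)$. Then $\ell=\min(c_0,c_1)=\rho+\sigma$. Define
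$$w=\max(c_0,c_1)=\rho+p\sigma,\qquad \eta=\rho+2\sigma .$$
For a bar, put $W=\sum w(x_s)$, and call $\sum(\eta(x_s)-1)$ its *defect*.

**Step 1: the filtration by $W$.** The function $w$ is subadditive, and carries lower $c$. So $b$ does not increase $W$. Let $\tilde b$ be the part of $b$ that preserves $W$. Since $\ell+w$ is linear, the binary part of $\tilde b$ is $b^0$.

Consider a term of $\tilde b$ whose output has $c_0\le c_1$; the other case is symmetric. All its inputs have $c_0\le c_1$, and all its $j$ carries have colour $0$. At least $jp$ of the $2+j(p-2)$ inputs then contain $u_0$, so $j\le1$.

Thus $\tilde b=b^0+b_p^0$, where $b_p^0$ changes the totals of $(\rho,\sigma)$ by $(-p,1)$. Consequently $b_p^0$ preserves excess, and $\tilde b$ raises defect by exactly one.

**Step 2: $H(\mathcal B,\tilde b)$ has defect zero.** The monomials with $\eta=1$ are the four *letters*
$$\mathsf F=v_0v_1\ <\ \mathsf B_0=u_0v_1\ <\ \mathsf B_1=u_1v_0\ <\ \mathsf A=u_0u_1 .$$
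Their digit degrees are $(p,p)$, $(p+1,0)$, $(0,p+1)$ and $(1,1)$.

For $M=jp+\epsilon\geq1$ with $\epsilon\in\{0,1\}$, put $z_M=u_0^\epsilon v_1^j$. The nonconstant monomials of $R$ not divisible by $v_0v_1$ are
$$z_Mv_1^M,\qquad z_Mv_1^{M-1}u_1,$$
and their images under the exchange $0\leftrightarrow1$. Assign to them the words $\mathsf B_0^M$ and $\mathsf B_0^{M-1}\mathsf A$, and the corresponding words with $\mathsf B_1$. To $(v_0v_1)^ix$, with $x$ in this list or $x=1$, assign $\mathsf F^i$ followed by the word of $x$.

The word of a monomial has length $w$ and the same digit degree as the monomial. Length and digit degree determine the letter counts up to the exchange $\mathsf B_0\mathsf B_1\leftrightarrow\mathsf F\mathsf A$. So the assigned word is lexicographically first among words with its length and digit degree.

We may therefore filter $(\mathcal B,\tilde b)$ by the concatenated word of a bar. The graded piece of a given word is spanned by its cuttings into words of monomials. There are two cases.

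*Suppose the word has a non-final $\mathsf F$.* Filter by the number of cuts other than the one just after this letter. The remaining differential removes that cut, and it matches the cuttings having the cut bijectively with those lacking it. The piece is acyclic.

*Suppose it has none.* A cut is then forced between adjacent letters unless they are $\mathsf B_i\mathsf B_i$ or $\mathsf B_i\mathsf A$. So the piece is a tensor product over blocks $\mathsf B_i^M$ and $\mathsf B_i^{M-1}\mathsf A$, with $M\geq1$ arbitrary, and possibly a final $\mathsf F$.

By Lemma 5(2), the complex of such a block is the part of the bar complex of $H_i$ in digit degree $M$. For $i=0$, the identification sends a segment of length $M'$ to $z_{M'}$. The bar complex of $H_i$ is quasi-isomorphic to $B\Omega C_i\simeq C_i$, so the block is acyclic for $M\ge p$. For $M<p$, the only cutting is into single letters, and it has defect zero. This proves the claim.

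**Step 3: the series.** A bar of $W$ letters and degree $j$ has total digit sum $(p-1)j-(p-3)W$. A higher differential in the spectral sequence of the $W$-filtration would raise $j$, lower $W$ and preserve this sum. That is impossible. So $H(\mathcal B,b)$ and $H(\mathcal B,\tilde b)$ have the same dimensions.

The Euler characteristic argument for (1), with defect in place of excess, gives $1/P=\sum_x(-t)^{-\eta(x)}t^{|x|}$. Here $A_j=t^{2j-1}(1+t)$ for $j\ge1$. Put $Z=-t(1+t)^2/(1+t^3)$. Summing over $\rho$ and $\sigma$ yields
$$\frac1P=1+Z+\frac{2t^{2p}}{1-t^{2p}}\Big(Z+\frac{1+t}t\Big)=\frac{1-2t+2t^{2p-1}-t^{2p}}{(1-t+t^2)(1-t^{2p})}.$$

**Step 4: the Bockstein.** By §5.3, $\operatorname{Tor}^S$ has excess zero, and $\beta$ is exact on its positive-degree part. Since $b_p^0$ preserves excess, $(\operatorname{Tor}^S,b_p^0)$ is a quasi-isomorphic subcomplex of $(\mathcal B,\tilde b)$. For each $W>0$, grade it by defect. By Step 2 and (E2), $\beta$ is exact on its cohomology.

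By Lemma 6, $\operatorname{Tor}^R$ and $\operatorname{Tor}^S$ have the same dimensions. Hence $(\operatorname{Tor}^S,b_p^0)$ is the associated graded complex of $(\operatorname{Tor}^R,b_p)$ for the $W$-filtration. In each degree,
$$\dim H(\mathcal B,b)\le\dim E_p\le\dim H(\operatorname{Tor}^S,b_p^0).$$
The outer terms are equal by Step 3. Thus $E_p=E_\infty$, and its associated graded space is $H(\operatorname{Tor}^S,b_p^0)$. By (E1), $\beta$ is exact on $H^*(B^+\mathcal G_k)$. Proposition 4 completes the proof. ∎

## 7. Proof of Theorem 3

If $e=2$, Theorem 1 applies. Assume $e>2$.

Call an atom $g$ *short* if $|g|=2$, and *long* otherwise. A short atom consists of two distinct colours with inverse eigenvalues. Distinct short atoms have disjoint supports. So each $\lambda\in\Sigma$ is uniquely a sum of short atoms and an element $\lambda^{\rm red}\in\Sigma$ that contains no short atom.

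Choose an admissible order that, at equal length, prefers more short atoms. Two long atoms whose sum contains a short atom do not form a standard pair. So in any pairwise standard factorization of $\lambda$, the long atoms sum to $\lambda^{\rm red}$. If there are at most two of them, they form the standard factorization of $\lambda^{\rm red}$. The whole factorization then agrees with the standard factorization of $\lambda$.

Lemma 7 therefore applies whenever $L\le2$ or $J-2L\le2$. A class of positive excess in $\operatorname{Tor}^S$ must have $L\geq3$ and $J-L\ge6$, and its degree is at least $7$. By (1) and Lemma 6, the Poincaré series of $\operatorname{Tor}^R$ is congruent to $1/\Phi$ modulo $t^6$.

**Part (1).** For $p=2$, the length spectral sequence has no differentials from $E_2$ on. For odd $p$, such a differential starts in length at least $p$, hence in degree at least $p$. So $P\equiv1/\Phi\pmod{t^6}$ if $p=2$ or $p\geq7$. Apply Proposition 4.

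**Part (2).** The only such differential starting in degree at most $p$ is $b_p$ on bars with $p$ entries of degree two. Its target is the space of indecomposables of $R$.

By Lemma 5(2), $b_p$ is nonzero on such a bar exactly when, up to sign, the bar is
$$[u_\alpha u_{\gamma_1}|\cdots|u_\alpha u_{\gamma_p}]$$
with distinct $\gamma_s$. This bar is a $b_2$-cycle, and its image is $\pm v_{\alpha+1}u_{\gamma_1}\cdots u_{\gamma_p}$.

Each $u_{\gamma_s}$ has eigenvalue $\omega^{-p^\alpha}$, of order $e$. So the image is indecomposable exactly when $e>p$. In that case each $\alpha$ has $m$ possible partners $\gamma$ if $-1$ is a power of $p$ modulo $e$, and none otherwise.

The differential therefore has rank $\varepsilon$, and $P\equiv1/\Phi-\varepsilon t^p\pmod{t^{p+1}}$. Apply Proposition 4.

**Part (3).** Let $e$ be a large prime. By Dirichlet's theorem, choose a prime $p\ge7$ that is a primitive root modulo $e$. Take $q=p^{e-1}$ and $\omega$ of order $e$. Every nontrivial power of $\omega$ is then the eigenvalue of some $u_\alpha$.

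Choose a $3\times3$ matrix over $\mathbb Z/e$ with distinct entries whose zero-sum subsets are exactly the unions of rows and the unions of columns. Among matrices with zero row and column sums, this excludes a bounded number of proper hyperplanes. So it is possible for large $e$. Let $x$ be the product of the nine corresponding variables $u_\alpha$.

In the digit degree of $x$ we have $b=b^0$. The complex there is the reduced chain complex of the poset of proper nonconstant invariant divisors of $x$. This poset consists of two disjoint hexagons. So the cohomology has dimension $2$ in degree $6$ and dimension $1$ in degree $7$. Its contribution to the coefficient of $t^6$ in (1) is only $2-1$.

In any digit degree, let $D_0$ be the dimension of $\operatorname{Tor}^S$ in degree $6$, and let $D_1$ be its dimension in degree $7$ and excess one. The contribution to the coefficient of $t^6$ in (1) is $D_0-D_1$. By Lemma 6, the actual dimension in degree $6$ is at least $D_0-D_1$.

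Hence the coefficient of $t^6$ in $P$ strictly exceeds that in $1/\Phi$. Proposition 4 gives $\dim H^7(X)>f_7+f_6$. ∎
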